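\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\sur}{\mathbf S}
\newcommand{\x}{\mathbf x}
\newcommand{\PP}{\mathcal P}
\newcommand{\onto}{\twoheadrightarrow}
\newcommand{\pow}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\aut}{aut}

\begin{document}

\title{Plethysm by double counting in a simplicial groupoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Cebrian's theorem that the simplicial groupoid $T\sur$ models the plethystic bialgebra. One weighted sum over $2$-simplices is evaluated in two ways. Along one face map it gives the incidence comultiplication, and along another it gives plethystic substitution. No structure constants are computed.
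\end{abstract}

\section*{Introduction}

Plethystic substitution goes back to P\'olya \cite{Polya}, in whose enumeration theory it computes the cycle index of a wreath product. Joyal \cite{Joyal} explained it through composition of species, and Nava and Rota \cite{NR} found a bijective model based on transversals of partitions. Cebrian \cite{Ceb} assembled these transversals into a simplicial groupoid $T\sur$. He proved that its incidence bialgebra, in the sense of G\'alvez--Kock--Tonks \cite{GKT1,GKT2}, has as homotopy cardinality the bialgebra $\PP$ dual to plethysm.

That proof determines the structure constants of both comultiplications and compares them. On the algebraic side it needs a formula in terms of placements of multisets of vectors in a grid \cite[Proposition 3.3]{Ceb}. On the simplicial side it needs a general formula for Segal spaces \cite[Lemma 4.2]{Ceb}, the automorphism counts of disconnected $1$-simplices, and a bijection between placements and gluing isomorphisms. The later operadic treatment \cite[\S5]{Ceb2} follows the same plan, and we know of no earlier proof that departs from it. In this note a single double count replaces all of these steps. We first describe the two objects being compared.

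\vspace{8pt}
\noindent\textbf{Plethysm.} Let $F$ and $G$ be rational power series in $\x=(x_1,x_2,\dots)$ with no constant term. Their \emph{plethystic substitution} is
\[
G\oast F=G(F_1,F_2,\dots),\qquad\text{where}\quad F_k=F(x_k,x_{2k},x_{3k},\dots).
\]
The bialgebra $\PP$ consists of the polynomial functions of the coefficients of such a series, and its comultiplication is induced by $\oast$.

\vspace{8pt}
\noindent\textbf{The simplicial groupoid $T\sur$.} A $1$-simplex is a pair $E\onto B\onto J$ of surjections of finite sets. A $2$-simplex $t$ is a commutative diagram
\[
\xymatrix@R=3ex@C=2.5ex{
&&t_{02}\ar@{->>}[ld]\ar@{->>}[rd]&&\\
&t_{01}\ar@{->>}[ld]\ar@{->>}[rd]&&t_{12}\ar@{->>}[ld]\ar@{->>}[rd]&\\
t_{00}\ar@{->>}[rr]&&t_{11}\ar@{->>}[rr]&&t_{22}}
\]
of such surjections in which the square is a pullback of sets. Its faces are
\[
d_2t=(t_{01}\onto t_{00}\onto t_{11}),\quad
d_1t=(t_{02}\onto t_{00}\onto t_{22}),\quad
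d_0t=(t_{12}\onto t_{11}\onto t_{22}).
\]

\vspace{4pt}
\noindent\textbf{Main Theorem (Cebrian; cf.~\ref{main}).} \textit{Taking homotopy cardinality turns the incidence bialgebra of $T\sur$ into a bialgebra isomorphic to $\PP$.}
\vspace{8pt}

To prove it, we give each $2$-simplex with $|t_{22}|=1$ the weight $f(d_2t)\,g(d_0t)\,\x^{d_1t}$. Here $f$ and $g$ record the coefficients of $F$ and $G$, and the monomial records the fibre sizes of $t_{02}\onto t_{00}$. Grouping the simplices by $d_1t$ gives the comultiplication evaluated at $(F,G)$. Grouping them by $d_0t$ gives $G\oast F$.

The ingredients have clear precedents. Identifying convolution with substitution of generating functions is the method of Doubilet--Rota--Stanley \cite{DRS}, and our identity is a groupoid form of the composition theorem of \cite{NR}. Splitting a groupoid of $2$-simplices into fibres is how Fa\`a di Bruno formulae for Green functions are proved in \cite{GKTFdB,KW}. The closest argument is \cite[\S6]{Ceb}, which does this for $T\sur$ without weights, and that formula is too coarse to determine the comultiplication. The effect of the pullback on fibre sizes is also taken from \cite[\S4]{Ceb}. Our contribution is to carry the monomial $\x^{d_1t}$ through the splitting, which then proves the whole theorem. No result of \cite{Ceb} is assumed.

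Section \ref{card} sets up summation over groupoids. Sections \ref{TS} and \ref{pleth} treat $T\sur$ and $\PP$, and Section \ref{proof} proves the theorem. Section \ref{green} explains the relation with the Green function.

\section{Homotopy cardinality and incidence bialgebras}\label{card}

All our groupoids have finite automorphism groups, and a groupoid is \emph{finite} if it also has finitely many isomorphism classes. For a functor $p\colon Y\to Z$ we write $p^{-1}(z)$ for the homotopy fibre, whose objects are the pairs $(y,\ p(y)\xrightarrow{\sim}z)$.

Let $w$ be a function on the set $\pi_0Y$ of isomorphism classes, with values in $\Q\pow{\x}$ or in a $\Q$-vector space with a basis. Call $w$ \emph{summable} if each monomial, or basis vector, occurs in only finitely many of its values. In that case put
\[
\int_{y\in Y}w(y)=\sum_{y\in\pi_0Y}\frac{w(y)}{|\Aut y|}.
\]
The \emph{homotopy cardinality} of a finite groupoid is $|Y|=\int_Y1$ \cite{BD}. The next two rules are standard (see \cite{GKTFdB,HLA}).

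\begin{lemma}\label{rules}
\begin{enumerate}[i)]
\item (Fubini.) For a functor $p\colon Y\to Z$ and a summable $w$ on $Y$,
\[
\int_{y\in Y}w(y)=\int_{z\in Z}\ \int_{y\in p^{-1}(z)}w(y).
\]
\item (Product rule.) For summable $\Q\pow{\x}$-valued functions $v$ on $Y$ and $w$ on $Z$,
\[
\int_{(y,z)\in Y\times Z}v(y)w(z)=\int_{y\in Y}v(y)\cdot\int_{z\in Z}w(z).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For i), work one coefficient at a time. By linearity we may assume that $Y$ has a single object $y$ and that $w=1$. Only the class of $z=p(y)$ contributes. Its fibre is the action groupoid of $\Aut y$ on the set $\Aut z$, which has cardinality $|\Aut z|/|\Aut y|$ by the orbit--stabiliser formula. So both sides equal $1/|\Aut y|$. Part ii) holds because $\Aut(y,z)=\Aut y\times\Aut z$ and a monomial has only finitely many factorisations.
\end{proof}

Let $\Q_{\pi_0Z}$ be the vector space with basis $\{\delta_z\}_{z\in\pi_0Z}$. For finite $Y$, the homotopy cardinality of $p\colon Y\to Z$ is defined as $\int_{z\in Z}|p^{-1}(z)|\,\delta_z$. By Fubini it equals $\int_{y\in Y}\delta_{p(y)}$.

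Now let $X$ be a simplicial groupoid with a monoidal structure $(+,\varnothing)$, and let $\ell\colon X_n\to X_1$ be the long edge map, so that $\ell=d_1$ for $n=2$. Following \cite{GKT1,GKT2}, $X$ is called
\begin{itemize}
\item a \emph{Segal space} if the maps $X_n\to X_1\times_{X_0}\dots\times_{X_0}X_1$ to the homotopy fibre products are equivalences;
\item \emph{CULF monoidal} if, for every $n$, the maps $\ell^{-1}(\sigma)\times\ell^{-1}(\sigma')\to\ell^{-1}(\sigma+\sigma')$ and $1\to\ell^{-1}(\varnothing)$ are equivalences;
\item \emph{locally finite} if $d_1\colon X_2\to X_1$ and $s_0\colon X_0\to X_1$ have finite fibres.
\end{itemize}
Under these conditions the \emph{incidence bialgebra} of $X$ is the slice of groupoids over $X_1$, with comultiplication $(d_2,d_0)_!\,d_1^*$. Its homotopy cardinality is, by definition, the space $\Q_{\pi_0X_1}$ with unit $\delta_\varnothing$ and operations
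\begin{equation}\label{inc}
\delta_\sigma\delta_{\sigma'}=\delta_{\sigma+\sigma'},\qquad
\Delta(\delta_\sigma)=\int_{t\in d_1^{-1}(\sigma)}\delta_{d_2t}\otimes\delta_{d_0t},\qquad
\epsilon(\delta_\sigma)=|s_0^{-1}(\sigma)|.
\end{equation}
The middle expression is the cardinality of $(d_2,d_0)\colon d_1^{-1}(\sigma)\to X_1\times X_1$. We shall use nothing from the general theory beyond these definitions.

\section{The simplicial groupoid $T\sur$}\label{TS}

From now on $X=T\sur$. An $n$-simplex is a commutative diagram of finite sets $t_{ij}$, for $0\le i\le j\le n$, with surjections $t_{il}\onto t_{jk}$ and $t_{ii}\onto t_{jj}$ for $i\le j\le k\le l$, such that $t_{il}$ is the pullback of sets $t_{ik}\times_{t_{jk}}t_{jl}$. Morphisms are isomorphisms of diagrams, the simplicial operators act by reindexing, and $+$ is disjoint union.

Every set in $t$ maps onto $t_{nn}$. Surjectivity and the pullback condition can both be tested over each point of $t_{nn}$. Hence the preimages of any subset of $t_{nn}$ again form a simplex. Call $t$ \emph{connected} if $t_{nn}$ is a singleton, and let $C_n\subset X_n$ be the full subgroupoid of connected simplices. Each simplex is the sum of its connected \emph{components}, one over each point of $t_{nn}$. Since isomorphisms match up components, $\pi_0X_1$ is the free commutative monoid on $\pi_0C_1$.

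\begin{proposition}[{cf.~\cite[\S2]{Ceb}}]\label{segal}
$T\sur$ is a Segal space, and it is CULF monoidal and locally finite.
\end{proposition}

\begin{proof}
The pullback conditions say that for $i<j$,
\[
t_{ij}\cong t_{i,i+1}\times_{t_{i+1,i+1}}\dots\times_{t_{j-1,j-1}}t_{j-1,j}.
\]
Conversely, this formula extends any chain of $1$-simplices to a simplex, because pullbacks of surjections are surjections. Isomorphisms of chains extend uniquely. This is the Segal condition.

An isomorphism $\ell(t)\cong\sigma+\sigma'$ cuts $t_{nn}$ into two parts. Taking their preimages cuts $t$ into a simplex over $\sigma$ and a simplex over $\sigma'$, and this functor is inverse to $+$. If $t_{nn}$ is empty then so is every $t_{ij}$. Thus $X$ is CULF monoidal.

Every set in $t$ is a quotient of $t_{0n}$, so only finitely many classes of $n$-simplices have a given value of $|t_{0n}|$. This gives local finiteness.
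\end{proof}

To a connected $1$-simplex $\lambda=(E\onto B\onto1)$ we attach the monomial
\[
\x^\lambda=\prod_{b\in B}x_{|E_b|}=x_1^{\lambda_1}x_2^{\lambda_2}\cdots,
\]
where $E_b$ is the fibre over $b$ and $\lambda_k$ counts the fibres of size $k$. This is a bijection from $\pi_0C_1$ to the set of nonconstant monomials, and we identify the class of $\lambda$ with the vector $(\lambda_1,\lambda_2,\dots)$. An automorphism permutes the fibres of each size and the points within each fibre, so
\begin{equation}\label{aut}
|\Aut\lambda|=\aut(\lambda):=\prod_k k!^{\lambda_k}\lambda_k!.
\end{equation}

The following lemma holds all the combinatorics of the proof. As in the introduction, a subscript $k$ on a series denotes the substitution $x_i\mapsto x_{ki}$.

\begin{lemma}\label{fibre}
Let $\lambda=(E\onto B\onto1)$. The fibre of $d_0\colon X_2\to X_1$ over $\lambda$ is equivalent to the groupoid $C_1^B$ of families $(\mu_b)_{b\in B}$ of connected $1$-simplices. If $t$ corresponds to $(\mu_b)$, then
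\[
d_2t\cong\sum_{b\in B}\mu_b\qquad\text{and}\qquad \x^{d_1t}=\prod_{b\in B}(\x^{\mu_b})_{|E_b|}.
\]
\end{lemma}

\begin{proof}
By the Segal condition, the fibre is equivalent to the groupoid of $1$-simplices $d_2t=(t_{01}\onto t_{00}\onto B)$ and isomorphisms that are the identity on $B$. The apex is recovered as $t_{02}=t_{01}\times_BE$. Passing to the components $\mu_b$ of $d_2t$ gives the equivalence with $C_1^B$ and the first formula.

Let $u\in t_{00}$ lie over $b$. The fibre of $t_{02}$ over $u$ is $(t_{01})_u\times E_b$. So if $u$ contributes the factor $x_i$ to $\x^{\mu_b}$, it contributes $x_{i|E_b|}$ to $\x^{d_1t}$.
\end{proof}

\section{Plethystic bialgebra}\label{pleth}

Write a series without constant term as
\[
F=\sum_{\lambda\ne0}A_\lambda(F)\,\frac{\x^\lambda}{\aut(\lambda)}.
\]
The \emph{plethystic bialgebra} is the polynomial algebra $\PP=\Q[A_\lambda:\lambda\neq0]$. The coefficients $A_\lambda(F)$ are arbitrary and $\Q$ is infinite, so an element of $\PP$ is determined by its values on all $F$. Likewise an element of $\PP\otimes\PP$ is determined by its values on all pairs $(F,G)$. The comultiplication and counit are the algebra maps given by
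\begin{equation}\label{defP}
\Delta(P)(F,G)=P(G\oast F),\qquad \epsilon(P)=P(x_1)\qquad(P\in\PP).
\end{equation}

These definitions make sense: if $x_i$ is given degree $i$, then $F_k$ has no terms of degree below $k$, so each coefficient of $G\oast F$ is a polynomial in finitely many coefficients of $F$ and $G$. The coalgebra axioms say that $\oast$ is associative with unit $x_1$. The unit law is immediate, and associativity follows from $(G\oast F)_k=G(F_k,F_{2k},\dots)=G_k\oast F$.

\section{Main Theorem}\label{proof}

\begin{theorem}\label{main}
The assignment $\delta_\lambda\mapsto A_\lambda$, for $\lambda$ connected, extends to an isomorphism of bialgebras $\theta\colon\Q_{\pi_0T_1\sur}\to\PP$.
\end{theorem}

\begin{proof}
Since $\pi_0X_1$ is the free commutative monoid on $\pi_0C_1$, the assignment extends to an isomorphism of algebras $\theta$. It remains to compare $\Delta$ and $\epsilon$.

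\vspace{8pt}
\noindent\textbf{The comultiplication.} Fix $F$ and $G$. For $\sigma\in X_1$ put
\[
f(\sigma)=\theta(\delta_\sigma)(F),\qquad g(\sigma)=\theta(\delta_\sigma)(G),\qquad
h(\sigma)=\int_{t\in d_1^{-1}(\sigma)}f(d_2t)\,g(d_0t).
\]
By \eqref{inc}, $h(\sigma)$ is the value of $(\theta\otimes\theta)\Delta(\delta_\sigma)$ at $(F,G)$. By \eqref{defP}, we must therefore show that
\begin{equation}\label{goal}
h(\sigma)=\theta(\delta_\sigma)(G\oast F).
\end{equation}
The functions $f$ and $g$ take sums to products and $\varnothing$ to $1$. So does $h$, by the CULF property and the product rule, and so does the right side of \eqref{goal}. Hence it suffices to treat connected $\sigma$.

By \eqref{aut} we have $F=\int_{\mu\in C_1}f(\mu)\,\x^\mu$ and $G=\int_{\lambda\in C_1}g(\lambda)\,\x^\lambda$. The function $f(d_2t)\,g(d_0t)\,\x^{d_1t}$ is summable on $C_2$, because the monomial determines $|t_{02}|$. The simplices $t$, $d_0t$ and $d_1t$ share the set $t_{22}$, so the fibres of $d_0$ and $d_1$ over connected $1$-simplices consist of connected $2$-simplices. Writing $\lambda=(E\onto B\onto1)$, we get
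\begin{align*}
\int_{\sigma\in C_1}h(\sigma)\,\x^\sigma
&=\int_{t\in C_2}f(d_2t)\,g(d_0t)\,\x^{d_1t}
&&\text{(Fubini along $d_1$)}\\
&=\int_{\lambda\in C_1}g(\lambda)\int_{t\in d_0^{-1}(\lambda)}f(d_2t)\,\x^{d_1t}
&&\text{(Fubini along $d_0$)}\\
&=\int_{\lambda\in C_1}g(\lambda)\prod_{b\in B}\ \int_{\mu\in C_1}f(\mu)\,(\x^\mu)_{|E_b|}
&&\text{(Lemma \ref{fibre}, product rule)}\\
&=\int_{\lambda\in C_1}g(\lambda)\prod_{b\in B}F_{|E_b|}\;=\;G(F_1,F_2,\dots).
\end{align*}
Comparing coefficients of $\x^\sigma/\aut(\sigma)$ gives $h(\sigma)=A_\sigma(G\oast F)$, which is \eqref{goal}.

\vspace{8pt}
\noindent\textbf{The counit.} The functor $s_0\colon X_0\to X_1$ is fully faithful. Its essential image consists of the $1$-simplices in which both maps are bijections, that is, those whose components all have monomial $x_1$. So $\epsilon(\delta_\sigma)$ is $1$ for these $\sigma$ and $0$ for all others. This is the value of $\theta(\delta_\sigma)$ at the series $x_1$.
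\end{proof}

\section{Fa\`a di Bruno formula with weights}\label{green}

Put $a_\lambda=\delta_\lambda/\aut(\lambda)$ for connected $\lambda$, and let $\Gamma=\sum_\lambda a_\lambda\x^\lambda$. Since $F$ and $G$ were arbitrary, the double count above amounts to the identity
\begin{equation}\label{fdb}
\Delta(\Gamma)=\sum_\lambda\Big(\prod_k\Gamma_k^{\lambda_k}\Big)\otimes a_\lambda .
\end{equation}
Its counterpart in $\PP$ is \cite[Lemma 3.6]{Ceb}, from which that paper goes on to extract the structure constants. Obtaining \eqref{fdb} directly from $T\sur$ is what makes the extraction unnecessary.

Setting every $x_i=1$ turns each $\Gamma_k$ into the Green function $A=\sum_\lambda a_\lambda$. Then \eqref{fdb} becomes the formula $\Delta(A)=\sum_\lambda A^{\lambda_1+\lambda_2+\cdots}\otimes a_\lambda$ of \cite[\S6]{Ceb}, in the completed bialgebra. This specialisation loses information. For instance, the coefficient of $a_{(1)}a_{(0,1)}\otimes a_{(1,1)}$ in \eqref{fdb} is $x_1x_4+x_2^2$, so this term occurs in the comultiplications of two different generators. The unweighted formula records only the total, $2$.

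\end{document}
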